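\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DMR}{\mathrm{DMR}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\ser}[1]{#1\langle\!\langle e_0,e_1\rangle\!\rangle}

\begin{document}

\title[Duality from the double shuffle relations]{Duality and connection formulas from the double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka obtained dualities of Schur multiple zeta values from their integral expressions. It is a long-standing question whether duality is a formal consequence of the regularized double shuffle relations. This paper proves that every solution $\Phi$ of these relations satisfies the duality equation $\Phi(A,B)\Phi(B,A)=1$ for matrices of any size with $\rank(A+B)\le2$. We also determine the dependence on $\Phi$ of the spectral minors of every rigid Fuchsian system with three singular points and diagonalizable residues: they depend only on the single zeta values. The question in full generality remains open.
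\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple zeta values and their duality}
For positive integers $k_1,\dots,k_r$ with $k_r\ge2$, put
\[
\zeta(yx^{k_1-1}\cdots yx^{k_r-1})=\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},
\]
and extend $\zeta$ linearly to $y\Q\langle x,y\rangle x$. We write $z=x+y$. If the $i$-th letter $y$ ($i\ge2$) is replaced by $z$, the condition $n_{i-1}<n_i$ becomes $n_{i-1}\le n_i$. Thus words in $x,y,z$ describe both multiple zeta values and zeta-star values $\zeta^\star$, which are the Schur multiple zeta values \cite{NPY} of one column and of one row. Let $\tau$ be the anti-automorphism exchanging $x$ and $y$. The duality relation is $\zeta(w)=\zeta(\tau w)$.

Hirose, Murahara, and Onozuka \cite{HMO} expressed the Schur multiple zeta values with constant diagonals as Yamamoto integrals. By turning the integrals over, they recovered the duality of Nakasuji and Ohno \cite{NO}, whose one-column case is the relation above. On the other hand, Kaneko and Yamamoto \cite{KY} showed that the integral expression for anti-hook shapes, together with the product formulas, is equivalent to the regularized double shuffle relations. These are conjectured to give all relations \cite{IKZ}. So duality ought to follow from them with no change of variables. This is the duality deduction problem; see \cite[\S7]{KM}.

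\subsection{Regularized double shuffle relations}
Let $K$ be a commutative $\Q$-algebra and $\Phi\in\ser{K}$. We define $\zeta_\Phi(w)\in K$ for words $w=w_1\cdots w_n$ in $x,y$ by
\begin{equation}\label{coeff}
\Phi(x,-y)=\sum_{w}\zeta_\Phi(w_1\cdots w_n)\,w_n\cdots w_1,
\end{equation}
and put $\zeta_\Phi(k)=\zeta_\Phi(yx^{k-1})$. Let $\pi$ delete the words ending in $e_0$. Put $y_0=1$ and $y_k=-e_0^{k-1}e_1$, and define the harmonic coproduct by $\Delta_*(y_k)=\sum_{i+j=k}y_i\otimes y_j$. We denote by $\DMR(K)$ the set of series $\Phi$ which are exponentials of Lie series without linear terms, and for which
\[
\exp\Bigl(\sum_{k\ge2}\frac{(-1)^{k-1}}{k}\zeta_\Phi(k)y_1^k\Bigr)\pi(\Phi)
\]
is group-like for $\Delta_*$ (see \cite{Rac}). A relation \emph{follows from the regularized double shuffle relations} if it holds for all $K$ and all $\Phi\in\DMR(K)$.

Put $\Phi^\dagger(e_0,e_1)=\Phi(e_1,e_0)^{-1}$. The inverse of a group-like series is its antipode, so $\zeta_{\Phi^\dagger}(w)=\zeta_\Phi(\tau w)$. Hence duality is the equation
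\[
\Phi(e_0,e_1)\Phi(e_1,e_0)=1.
\]
Kajikawa \cite{Kaj} deduced it for the sums of fixed weight, depth, and height. Kawasaki and Tanaka \cite{KT} and Li \cite{Li17} treated double zeta values and sums with a prescribed outer entry. Kimura \cite{Kim} characterized the duality relations lying in the span of the derivation relations.

\subsection{Main theorems}
For complex $N\times N$ matrices $A,B$ and a variable $t$, the matrix $\Phi(tA,tB)$ has entries in $(K\otimes\C)[[t]]$. Our first main theorem is the following. It is restated algebraically in Theorem \ref{main1b}.

\begin{thm}\label{main1}
Let $\Phi\in\DMR(K)$. For any $N$ and any $A,B\in M_N(\C)$ with $\rank(A+B)\le2$, we have
\[
\Phi(tA,tB)\,\Phi(tB,tA)=1.
\]
\end{thm}

\begin{rem}
The same statement without the rank condition is equivalent to the full duality deduction problem, which we do not solve. Theorem \ref{main1} extends Kajikawa's theorem to sums with arbitrary patterns of strict and weak inequalities (Corollary \ref{profile}).
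\end{rem}

Schur multiple zeta values with constant diagonals are minors of matrices of multiple zeta values \cite{NPY}. Our second theorem concerns minors of $\Phi(tA,tB)$ taken in bases of eigenvectors.

Let $A,B,C\in M_N(\C)$ be diagonalizable with $A+B+C=0$. We call the triple \emph{rigid} if it has no nonzero proper invariant subspace and
\[
\dim Z(A)+\dim Z(B)+\dim Z(C)=N^2+2,
\]
where $Z$ denotes the centralizer in $M_N(\C)$. Fix $S_0,S_1$ such that $S_0^{-1}AS_0$ and $S_1^{-1}BS_1$ are diagonal. A \emph{spectral minor} $M(\Phi)$ is a minor of $S_1^{-1}\Phi(tA,tB)S_0$ whose columns correspond to a sum of full eigenspaces of $A$, and whose rows correspond to a sum of full eigenspaces of $B$. For the real multiple zeta values, these are determinants of connection coefficients of the Fuchsian system with residues $tA,tB,tC$.

\begin{thm}\label{main2}
Fix a rigid triple and a spectral minor $M$. There exist a series $F\in\C[[T]]$, finitely many integers $k_\nu$, and integral linear combinations $\ell_\nu$ of the eigenvalues of $A,B,C$ such that
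\[
M(\Phi)=F\bigl(\zeta_\Phi(2)t^2\bigr)\exp\Biggl(\sum_{\substack{n\ge3\\ n\ \mathrm{odd}}}\frac{\zeta_\Phi(n)}{n}\sum_\nu k_\nu(\ell_\nu t)^n\Biggr)
\]
for all $K$ and all $\Phi\in\DMR(K)$.
\end{thm}

\begin{ex}
An irreducible triple is rigid when the multiplicities of its eigenvalues are
\[
(1^N),\ (1^N),\ (N-1,1)\qquad\text{or}\qquad (m,m),\ (m,m-1,1),\ (1^{2m}).
\]
The first type is that of the hypergeometric function ${}_NF_{N-1}$.
\end{ex}

\begin{rem}
For $N=2$, Theorem \ref{main2} corresponds to Li's deduction of the Ohno--Zagier relation \cite{Li13}. For actual rigid equations, Oshima \cite{Osh} expressed the connection coefficients between simple exponents as products of gamma functions. The point of Theorem \ref{main2} is that the reduction to single zeta values needs nothing beyond the double shuffle relations. Its proof uses Katz's algorithm \cite{Katz}, in the additive form of Dettweiler and Reiter \cite{DR}.
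\end{rem}

\section{Formal description of Theorem \ref{main1}}

Put $e_\infty=-e_0-e_1$, and let $\iota$ be the automorphism exchanging $e_0$ and $e_1$.

\begin{defn}
Let $\mathfrak J\subset\Q\langle e_0,e_1\rangle$ be the ideal of polynomials vanishing at all pairs of complex matrices $(A,B)$ with $\rank(A+B)\le2$.
\end{defn}

This ideal is homogeneous and $\iota$-stable. Congruences in $\ser{K}$ modulo a homogeneous ideal are understood degree by degree, after tensoring with $K$. Theorem \ref{main1} is a consequence of the following statement.

\begin{thm}\label{main1b}
For $\Phi\in\DMR(K)$, we have $\Phi\cdot\iota\Phi\equiv1\pmod{\mathfrak J}$.
\end{thm}

\begin{defn}
For a Lie polynomial $\psi$ of degree $n\ge3$, let $c(\psi)$ be the coefficient of $e_0^{n-1}e_1$. We denote by $\dmr_n$ the $\Q$-vector space of such $\psi$ for which $\pi(\psi)+c(\psi)e_1^n/n$ is primitive for $\Delta_*$. We define a derivation $d_\psi$ and a linear operator $s_\psi$ by
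\[
d_\psi(e_0)=0,\qquad d_\psi(e_1)=[e_1,\psi],\qquad s_\psi(f)=\psi f+d_\psi(f).
\]
\end{defn}

We use the following two known theorems.

\begin{thm}\label{known1}
\begin{enumerate}
\item \textup{(Racinet \cite{Rac})} For $\psi\in K\otimes\dmr_n$, the operator $\exp(s_\psi)$ preserves $\DMR(K)$.
\item \textup{(Drinfeld \cite{Dri}, Furusho \cite{Fur})} There is $\Phi^{\mathrm{ev}}\in\DMR(\Q)$ with terms of even degree only, such that $\zeta_{\Phi^{\mathrm{ev}}}(2)\ne0$ and $\Phi^{\mathrm{ev}}\cdot\iota\Phi^{\mathrm{ev}}=1$. For each odd $n\ge3$, there is $\sigma_n\in\dmr_n$ with $c(\sigma_n)=1$ and $\iota\sigma_n=-\sigma_n$.
\end{enumerate}
\end{thm}

We write $|f|$ for the image of $f$ in the space of cyclic words, and $f=f_0e_0+f_1e_1$ when $f$ has no constant term. The next theorem is the embedding into the Kashiwara--Vergne Lie algebra of \cite{AT}. It is due to Schneps, Enriquez--Furusho, and Kawamura; we quote it in the explicit form given by Ren \cite[\S1 and \S4]{Ren}.

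\begin{thm}\label{known2}
For $\psi\in\dmr_n$, put $a=\psi-\psi(e_\infty,e_1)$ and $b=-\psi(e_\infty,e_1)$. Then, for some $\kappa\in\Q$,
\[
[e_0,a]+[e_1,b]=0,\qquad |e_0a_0+e_1b_1|=\kappa\,\bigl|(e_0+e_1)^n-e_0^n-e_1^n\bigr|.
\]
\end{thm}

Let us look at the terms of degree one in $e_1$. Those of $\psi$ and $\psi(e_\infty,e_1)$ are $c(\psi)\ad_{e_0}^{n-1}e_1$ and $(-1)^{n-1}c(\psi)\ad_{e_0}^{n-1}e_1$. The first equation shows that $a$ has no such term. Together with the second equation, this gives
\begin{equation}\label{kappa}
c(\psi)=0\ \text{ for even }n,\qquad \kappa=-c(\psi)/n.
\end{equation}

For $\xi\in K$, let $\Phi_\xi$ be obtained by multiplying the part of degree $2k$ of $\Phi^{\mathrm{ev}}$ by $(\xi/\zeta_{\Phi^{\mathrm{ev}}}(2))^k$. All our equations are homogeneous, so $\Phi_\xi\in\DMR(K)$ and $\Phi_\xi\cdot\iota\Phi_\xi=1$.

\begin{lem}\label{factor}
Let $\Phi\in\DMR(K)$ and $\xi=\zeta_\Phi(2)$. There are $\psi_n\in K\otimes\dmr_n$ such that
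\[
\Phi=\lim_{n\to\infty}\exp(s_{\psi_n})\cdots\exp(s_{\psi_3})\Phi_\xi .
\]
In such an expression, $\zeta_\Phi(n)=-c(\psi_n)$ for odd $n$.
\end{lem}

\begin{proof}
Suppose that two elements of $\DMR(K)$ agree below degree $n\ge3$. Subtracting their defining equations shows that their difference in degree $n$ lies in $K\otimes\dmr_n$. The operator $\exp(s_{\psi_n})$ adds $\psi_n$ in degree $n$ and changes nothing below it. So the $\psi_n$ can be chosen inductively.

The operator $s_{\psi_n}$ raises the degree in $e_1$, and every element of $\DMR(K)$ equals $1$ at $e_1=0$. Hence $\exp(s_{\psi_n})$ changes the part linear in $e_1$ by adding that of $\psi_n$. This proves the last assertion.
\end{proof}

\section{Trace functions}

A linear combination $G$ of cyclic words defines a function $G(A,B)$ on pairs of matrices by taking traces. The correspondence between special derivations and such functions goes back to Drinfeld \cite{Dri}.

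\begin{defn}
Let $\partial_i$ ($i=0,1$) be the derivation with $\partial_i(e_j)=\delta_{ij}$. For a cyclic word $w$ in $e_0,e_1$ of length at least two, let $\mu(w)$ be the sum, over all cyclically adjacent pairs of equal letters, of the cyclic word obtained by deleting one letter of the pair. With the notation of Theorem \ref{known2}, put
\[
H_\psi=\frac{1}{n+1}\,|e_0a+e_1b|.
\]
\end{defn}

\begin{lem}\label{H}
For $\psi\in\dmr_n$, the element $H=H_\psi$ has the following properties.
\begin{enumerate}
\item $dH=\tr\bigl(a(A,B)\,dA+b(A,B)\,dB\bigr)$.
\item $\partial_0H=\partial_1H=0$. Thus $H(A,B)$ is unchanged when scalars are added to $A$ and $B$.
\item $\mu H=\kappa\,|(e_0+e_1)^n-e_0^n-e_1^n|$.
\item $H(-A^{T},-B^{T})=H(A,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $e_0a+e_1b=ae_0+be_1$, so this polynomial is fixed by cyclic rotation of words. Therefore all $n+1$ positions contribute equally to $dH$, $\partial_iH$, and $\mu H$.

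Differentiating the first letter gives (1). It also gives $\partial_0H=|a|$ and $\partial_1H=|b|$, which vanish because $a$ and $b$ are sums of commutators. The pair consisting of the last and the first letter gives $\mu H=|e_0a_0+e_1b_1|$, which proves (3). Finally, (4) holds because $X\mapsto-X^T$ is a Lie algebra automorphism preserving $\tr(XY)$.
\end{proof}

Put $r_k=e_\infty e_0^k$ for $k\ge0$. The cyclic words in $e_0,e_\infty$ that contain $e_\infty$ are the same as the nonempty cyclic words in $r_0,r_1,\dots$. If $G$ is a combination of these and
\[
R(u)=1-\sum_{k\ge0}R_ku^{k+1}\in1+uM_m(\C)[[u]],
\]
we write $G[R]$ for the trace obtained by substituting $R_k$ for $r_k$. If $-A-B=PQ$ for rectangular matrices $P,Q$, then cyclicity of the trace gives
\begin{equation}\label{transfer}
G(A,B)=G[R],\qquad R(u)=1-uQ(1-uA)^{-1}P.
\end{equation}

\begin{lem}\label{scalar}
Let $G$ be a combination of cyclic words of length $d\ge2$ with $\partial_0G=\partial_1G=\mu G=0$. Then $G$ is a combination of cyclic words in the $r_k$, and
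\[
G[fR]=G[R]\qquad\text{for all }f\in1+u\C[[u]].
\]
\end{lem}

\begin{proof}
The derivation $T=\partial_0-\partial_1$ sends $e_0$ to $1$ and $e_\infty$ to $0$. Since $TG=0$, the word $|e_0^d|$ does not occur when $G$ is written in $e_0,e_\infty$. This is the first assertion.

Let $\mu'$ be defined like $\mu$, but for the alphabet $e_0,e_\infty$. Each of $\mu,\mu'$ replaces adjacent letters by their product under a bilinear multiplication on $\Q e_0+\Q e_1$. The products of the pairs $(e_0,e_0)$, $(e_0,e_1)$, $(e_1,e_1)$ are
\[
e_0,\ 0,\ e_1\quad\text{for }\mu,\qquad\qquad e_0,\ -e_0,\ -e_1\quad\text{for }\mu'.
\]
The difference on a pair $(v,v')$ is $-\partial_1(v)v'-v\,\partial_1(v')$. Hence $\mu'=\mu-2\partial_1$, and $\mu'G=0$.

On cyclic words of length $d$, the operators $T$ and $\mu'$ are induced by the following derivations of the free algebra on the $r_k$:
\[
T(r_0)=0,\quad T(r_k)=kr_{k-1},\qquad \mu'(r_0)=1,\quad\mu'(r_k)=(k-1)r_{k-1}\qquad(k\ge1).
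\]
Put $\mathcal R=1-\sum_kr_ku^{k+1}$, and define derivations $D_j$ ($j\ge1$) by $D_j\mathcal R=u^j\mathcal R$. They are dual to the harmonic products with indices of depth one (cf.\ \cite{IKZ,KM}). We have $D_1=T-\mu'$ and $T\mathcal R=u^2\,d\mathcal R/du$. It follows that
\[
[T,D_j]=-jD_{j+1}.
\]
Thus $D_jG=0$ for all $j$, which means that $G[e^{su^j}R]$ is independent of $s$. Since $G[R]$ involves only finitely many coefficients of $R$, the lemma follows.
\end{proof}

The next lemma describes the effect of middle convolution.

\begin{lem}\label{mc}
Let $(A,B)=(P_0Q_0,P_1Q_1)$ and $(A',B')=(P_0'Q_0',P_1'Q_1')$ be pairs of square matrices, possibly of different sizes. Suppose that the block matrices $W=(Q_iP_j)_{i,j}$ and $W'=(Q'_iP'_j)_{i,j}$ have the same block sizes and satisfy $W'=W+\gamma$ with $\gamma\in\C$. Then
\[
H_\psi(A',B')-H_\psi(A,B)=\kappa\int_0^\gamma\bigl(\tr(W+s)^n-\tr(W_{00}+s)^n-\tr(W_{11}+s)^n\bigr)\,ds.
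\]
\end{lem}

\begin{proof}
For $w=|e_{i_1}\cdots e_{i_d}|$, put $h_w(W)=\tr(W_{i_1i_2}W_{i_2i_3}\cdots W_{i_di_1})$. Then $w(A,B)=h_w(W)$. Adding $s$ to $W$ changes only the factors $W_{ii}$, so
\[
\frac{d}{ds}h_w(W+s)=h_{\mu w}(W+s).
\]
Now apply Lemma \ref{H} (3).
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main1}}

\begin{lem}\label{lie}
For $\psi\in\dmr_n$, we have $\psi+\iota\psi\in\mathfrak J$ and $d_\psi(\mathfrak J)\subset\mathfrak J$.
\end{lem}

\begin{proof}
Put $G=H_\psi-\iota H_\psi$. The operator $\mu$ commutes with $\iota$, and the right-hand side of Lemma \ref{H} (3) is $\iota$-invariant. Hence $G$ satisfies the assumptions of Lemma \ref{scalar}.

Suppose that $\rank(A+B)\le2$. Write $-A-B=PQ$, where $P$ has two columns, and let $R$ be the $2\times2$ matrix in \eqref{transfer}. Then
\[
R^{-1}=1+uQ(1-uA-uPQ)^{-1}P=1+uQ(1+uB)^{-1}P,
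\]
and so
\[
(R^{-1})^T=1-uP^T(1+uB^T)^{-1}(-Q^T).
\]
This is the series \eqref{transfer} for the pair $(-B^T,-A^T)$ and the factorization $A^T+B^T=(-Q^T)P^T$. On the other hand, since $R$ has size two,
\begin{equation}\label{two}
(R^{-1})^T=(\det R)^{-1}ERE^{-1},\qquad E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
By Lemma \ref{H} (4) and Lemma \ref{scalar}, we obtain
\[
G(B,A)=G(-B^T,-A^T)=G[(R^{-1})^T]=G[R]=G(A,B).
\]
But $G(B,A)=-G(A,B)$ by definition. Therefore $G(A,B)=0$.

This also applies to $(A+sX,B-sX)$ for every matrix $X$, because the sum is unchanged. Differentiate at $s=0$. By Lemma \ref{H} (1) and $a-b=\psi$, we get
\[
\tr\bigl((\psi(A,B)+\psi(B,A))X\bigr)=0.
\]
Since $X$ is arbitrary, $\psi+\iota\psi\in\mathfrak J$.

For the second assertion, Theorem \ref{known2} gives
\[
d_\psi(e_\infty)=-[e_1,a]+[e_1,b]=-[e_0+e_1,a]=[e_\infty,a].
\]
So evaluating $d_\psi f$ at $(A,B)$ amounts to differentiating $f$ along a curve on which $A$ is constant and $A+B$ moves in its conjugacy class. Every $f\in\mathfrak J$ vanishes on this curve.
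\end{proof}

\begin{lem}\label{flow}
Let $\mathfrak a\subset\Q\langle e_0,e_1\rangle$ be a homogeneous $\iota$-stable ideal, and let $\psi\in K\otimes\dmr_n$. Suppose that $K\otimes\mathfrak a$ is stable under $d_\psi$ and contains $\psi+\iota\psi$. If $\Phi\cdot\iota\Phi\equiv1\pmod{\mathfrak a}$, then the same congruence holds for $\exp(s_\psi)\Phi$.
\end{lem}

\begin{proof}
We work modulo $\mathfrak a$. The derivations $\iota d_\psi\iota$ and $D=d_\psi+\ad_\psi$ agree, since both send $e_0$ to $[\psi,e_0]$ and $e_1$ to $0$. Hence $\iota(s_\psi g)=d_\psi(\iota g)-(\iota g)\psi$, and
\[
(s_\psi f)\cdot\iota g+f\cdot\iota(s_\psi g)=D(f\cdot\iota g)
\]
for all $f,g$. Thus $\Phi'=\exp(s_\psi)\Phi$ satisfies $\Phi'\cdot\iota\Phi'=\exp(D)(\Phi\cdot\iota\Phi)=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1b} and \ref{main1}]
The congruence holds for $\Phi_\xi$. By Lemmas \ref{lie} and \ref{flow}, it is preserved by each factor in Lemma \ref{factor}. This proves Theorem \ref{main1b}, and evaluation at $(tA,tB)$ gives Theorem \ref{main1}.
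\end{proof}

\begin{rem}
The bound on the rank is used only in \eqref{two}, which has no analogue for matrices of size three or more.
\end{rem}

\subsection{Proof of Theorem \ref{main2}}
We also write $(A_0,A_1,A_\infty)$ for a diagonalizable triple $(A,B,C)$ with sum zero. Let $\lambda_{ij}$ be the eigenvalues of $A_i$, with multiplicities $m_{ij}$ and spectral projections $p_{ij}$. We call $\bm m=(m_{ij})$ the \emph{type} of the triple. The numerical condition for rigidity is
\begin{equation}\label{index}
\sum_{i,j}m_{ij}^2=N^2+2.
\end{equation}
Taking traces gives $\sum m_{ij}\lambda_{ij}=0$. We call an integer vector $\bm c=(c_{ij})$ \emph{balanced} if $\sum_jc_{ij}$ is independent of $i$. We say that $\bm\lambda=(\lambda_{ij})$ is \emph{generic} if every balanced $\bm c$ with $\sum c_{ij}\lambda_{ij}=0$ is proportional to $\bm m$.

\begin{lem}\label{katz}
For each type $\bm m$ satisfying \eqref{index}, there are finitely many signs $\varepsilon_\nu$ and integral linear forms $L_\nu$ with the following property. For all $n$, all $\psi\in\dmr_n$, and all triples of type $\bm m$ with generic eigenvalues,
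\begin{equation}\label{value}
H_\psi(A,B)=\frac{\kappa}{n+1}\sum_\nu\varepsilon_\nu L_\nu(\bm\lambda)^{n+1}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $N$. For $N=1$, we have $a(A,B)=b(A,B)=0$, and the empty sum works.

Let $N>1$. Number the eigenvalues so that $m_{i1}=\max_jm_{ij}$. By \eqref{index}, $N^2+2\le N\sum_im_{i1}$. Hence
\[
d=m_{01}+m_{11}+m_{\infty1}-N>0.
\]
We replace the triple by $(A-\lambda_{01},B-\lambda_{11},C+\lambda_{01}+\lambda_{11})$. This preserves both $H_\psi$ and genericity. So we may assume $\lambda_{01}=\lambda_{11}=0$, and we put $\gamma=\lambda_{\infty1}$.

No sum $\lambda_{0j}+\lambda_{1k}+\lambda_{\infty l}$ vanishes. Indeed, otherwise genericity would force each $A_i$ to be scalar, and \eqref{index} would give $N=1$. In particular,
\begin{equation}\label{nonzero}
\lambda_{\infty j}\ne0,\qquad\lambda_{0j}+\gamma\ne0,\qquad\lambda_{1j}+\gamma\ne0\qquad\text{for all }j.
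\end{equation}

Take factorizations $A_i=P_iQ_i$ ($i=0,1$) through spaces of dimension $\rank A_i=N-m_{i1}$. Put $P=(P_0\ P_1)$, $Q=\binom{Q_0}{Q_1}$, and $W=QP$. The matrix $PQ=-C$ is invertible and diagonalizable. Hence $W$ is diagonalizable, with eigenvalues $-\lambda_{\infty j}$ of multiplicity $m_{\infty j}$, and $0$ of multiplicity $N-m_{01}-m_{11}=m_{\infty1}-d$. Likewise, $W_{ii}$ is diagonalizable with eigenvalues $\lambda_{ij}$ ($j>1$) of multiplicity $m_{ij}$.

The rank of $W+\gamma$ is $N'=N-d$. Factor $W+\gamma=Q'P'$ through $\C^{N'}$, split $P'$ and $Q'$ into blocks as before, and put
\[
A'_0=P_0'Q_0',\qquad A_1'=P_1'Q_1',\qquad A'_\infty=-P'Q'.
\]
By \eqref{nonzero}, $Q_i'P_i'=W_{ii}+\gamma$ is invertible and diagonalizable. So $A'_0$ and $A'_1$ are diagonalizable, and $N'\ge1$ because $W$ is not empty. The matrix $P'Q'$ is similar to the restriction of $W+\gamma$ to its image, so $A'_\infty$ is diagonalizable too. The eigenvalues of the new triple are
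\begin{gather*}
\lambda'_{01}=\lambda'_{11}=0,\qquad\lambda'_{\infty1}=-\gamma,\\
\lambda'_{0j}=\lambda_{0j}+\gamma,\qquad\lambda'_{1j}=\lambda_{1j}+\gamma,\qquad\lambda'_{\infty j}=\lambda_{\infty j}-\gamma\qquad(j>1).
\end{gather*}
Their multiplicities are $m'_{i1}=m_{i1}-d$, which may be zero, and $m'_{ij}=m_{ij}$ for $j>1$. The new type satisfies \eqref{index}, because
\[
\sum_{i,j}(m'_{ij})^2-(N')^2=2-2d(N+d)+3d^2+2Nd-d^2=2.
\]

We check that $\bm\lambda'$ is generic. Let $\bm c'$ be balanced with common sum $s'$, and put $s_i=\sum_{j>1}c'_{ij}$. Define a balanced vector $\bm c$ by
\[
c_{ij}=c'_{ij}\quad(j>1),\qquad c_{i1}=(s_0+s_1+s_\infty-s')-s_i.
\]
Then $\sum c_{ij}\lambda_{ij}=\sum c'_{ij}\lambda'_{ij}$. The map $\bm c'\mapsto\bm c$ is a linear involution sending $\bm m'$ to $\bm m$, so genericity is preserved.

The induction hypothesis now applies to $(A_0',A_1',A'_\infty)$. By Lemma \ref{mc}, the difference $H_\psi(A_0',A_1')-H_\psi(A,B)$ is $\kappa/(n+1)$ times a signed sum of terms $(\rho+\gamma)^{n+1}-\rho^{n+1}$. Here $\rho$ runs over the eigenvalues of $W$, $W_{00}$, and $W_{11}$. The numbers $\rho$, $\gamma$, and $\lambda'_{ij}$ are integral linear forms in $\bm\lambda$ determined by $\bm m$. This proves the lemma.
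\end{proof}

Now fix a rigid triple and a spectral minor $M$. Let $I$ and $J$ index the eigenvalues of $A$ and $B$ that give its columns and rows. Define $\bm v$ by $v_{0j}=1$ for $j\in I$, $v_{1j}=-1$ for $j\in J$, and $v_{ij}=0$ otherwise. Since the minor is square, $\sum m_{ij}v_{ij}=0$. Put
\[
k_\nu=\varepsilon_\nu L_\nu(\bm v),\qquad \ell_\nu=L_\nu(\bm\lambda).
\]

\begin{lem}\label{frame}
For $\psi\in\dmr_n$, there are $C_0\in Z(A)$ and $C_1\in Z(B)$ such that
\[
\psi(A,B)=C_0-C_1,\qquad\sum_{j\in I}\tr(C_0p_{0j})-\sum_{j\in J}\tr(C_1p_{1j})=\kappa\sum_\nu k_\nu\ell_\nu^n.
\]
\end{lem}

\begin{proof}
Consider the linear map $\Lambda(X_0,X_1,X_\infty)=\sum_i[X_i,A_i]$ on $M_N(\C)^3$. The orthogonal complement of its image is the common centralizer of the $A_i$, which consists of the scalars. Hence $\Lambda$ maps onto $\mathfrak{sl}_N$, and its kernel has dimension $2N^2+1$.

The kernel contains all triples $(U+C_0,U+C_1,U+C_\infty)$ with $U\in M_N(\C)$ and $C_i\in Z(A_i)$. These form a space of dimension $N^2+(N^2+2)-1$, so they exhaust the kernel. By Theorem \ref{known2}, we can therefore write
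\[
a(A,B)=U+C_0,\qquad b(A,B)=U+C_1,\qquad0=U+C_\infty.
\]
This gives $\psi(A,B)=C_0-C_1$.

Since $\Lambda$ maps onto $\mathfrak{sl}_N$, the implicit function theorem gives a holomorphic family of triples
\[
A_i(\bm\eta)=g_i(\bm\eta)\Bigl(\sum_j\eta_{ij}p_{ij}\Bigr)g_i(\bm\eta)^{-1},\qquad\sum_iA_i(\bm\eta)=0,\qquad g_i(\bm\lambda)=1.
\]
It is defined for $\bm\eta$ near $\bm\lambda$ in the hyperplane $\sum m_{ij}\eta_{ij}=0$. The nongeneric points lie in countably many proper subspaces of this hyperplane. By continuity, \eqref{value} holds on the whole family.

We differentiate \eqref{value} at $\bm\lambda$ in the direction $\bm v$. The right-hand side gives $\kappa\sum_\nu k_\nu\ell_\nu^n$. The derivative of $A_i$ has the form $\dot A_i=[X_i,A_i]+\sum_jv_{ij}p_{ij}$, and $\sum_i\dot A_i=0$. By Lemma \ref{H} (1), the left-hand side gives
\[
\sum_i\tr\bigl((U+C_i)\dot A_i\bigr)=\sum_i\tr(C_i\dot A_i)=\sum_{i,j}v_{ij}\tr(C_ip_{ij}).\qedhere
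\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{frame} extends by linearity to $\psi\in K\otimes\dmr_n$. We have $[B,\psi(A,B)]=[B,C_0]$ and $[A,C_0]=0$. Hence, for every series $f$,
\[
(d_\psi f)(tA,tB)=t^n[f(tA,tB),C_0].
\]
It follows that $(s_\psi f)(tA,tB)=t^n\bigl(f(tA,tB)C_0-C_1f(tA,tB)\bigr)$, and so
\[
(\exp(s_\psi)f)(tA,tB)=e^{-t^nC_1}f(tA,tB)\,e^{t^nC_0}.
\]
The matrices $C_0$ and $C_1$ preserve the eigenspaces of $A$ and $B$, respectively. By Lemma \ref{frame} and \eqref{kappa},
\[
M(\exp(s_\psi)f)=M(f)\exp\Bigl(-\frac{c(\psi)}{n}\sum_\nu k_\nu(\ell_\nu t)^n\Bigr),
\]
and the exponential factor is $1$ for even $n$.

Apply this to each factor in Lemma \ref{factor}. It remains to note that $M(\Phi_\xi)$ is a power series in $\xi t^2$, with complex coefficients independent of $K$ and $\xi$.
\end{proof}

\section{Duality}

\subsection{Duality for sums with a fixed profile}
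A word in the three letters $x,y,z$ that starts with $y$ and ends with $x$ can be written uniquely as
\[
w=\epsilon_0z^{g_1}\epsilon_1z^{g_2}\cdots z^{g_s}\epsilon_s\qquad(\epsilon_i\in\{x,y\},\ g_i\ge0).
\]

\begin{defn}
The \emph{profile} of $w$ is the multiset of the triples $(\epsilon_{i-1},g_i,\epsilon_i)$ for $1\le i\le s$. We denote by $\mathcal W(\mathfrak p)$ the set of such words with profile $\mathfrak p$.
\end{defn}

Recall that $z$ stands for $x+y$ when $\zeta_\Phi$ is applied, and that $\tau z=z$.

\begin{cor}\label{profile}
For every profile $\mathfrak p$ and every $\Phi\in\DMR(K)$, we have
\[
\sum_{w\in\mathcal W(\mathfrak p)}\zeta_\Phi(w)=\sum_{w\in\mathcal W(\mathfrak p)}\zeta_\Phi(\tau w).
\]
\end{cor}

\begin{proof}
Let $n$ be the length of the words with profile $\mathfrak p$. Take a vector space with basis $\omega$ and $v_{\epsilon,g}$ ($\epsilon\in\{x,y\}$, $0\le g\le n$), and complex parameters $u_{\epsilon,g,\epsilon'}$. Define operators $X,Y$ by
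\begin{gather*}
X\omega=Y\omega=0,\qquad Xv_{\epsilon,g}=Yv_{\epsilon,g}=v_{\epsilon,g-1}\quad(g\ge1),\qquad Xv_{y,0}=Yv_{x,0}=0,\\
Xv_{x,0}=\omega+\sum_{\epsilon,g}u_{x,g,\epsilon}v_{\epsilon,g},\qquad Yv_{y,0}=\sum_{\epsilon,g}u_{y,g,\epsilon}v_{\epsilon,g}.
\end{gather*}
They differ only on $v_{x,0}$ and $v_{y,0}$, so $\rank(X-Y)\le2$. Theorem \ref{main1} gives
\[
\Phi(tX,-tY)=\Phi^\dagger(tX,-tY).
\]

Starting from $v_{\epsilon,g}$, the next $g$ letters are arbitrary, and the letter after them must be $\epsilon$. By \eqref{coeff}, the coefficient of $t^n\omega$ in $\Phi(tX,-tY)v_{y,0}$ is therefore
\[
\sum_w\zeta_\Phi(w)\prod_{i=1}^su_{\epsilon_{i-1},g_i,\epsilon_i},
\]
where $w$ runs over the words of length $n$ in $x,y,z$ starting with $y$ and ending with $x$. For $\Phi^\dagger$ we obtain the same sum with $\zeta_\Phi(\tau w)$. Comparing the coefficients of the monomial attached to $\mathfrak p$ proves the corollary.
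\end{proof}

\begin{ex}
When all $g_i$ are zero, fixing the profile means fixing the weight, depth, and height. This case is Kajikawa's theorem \cite{Kaj}. For
\[
\mathfrak p=\{(y,1,y),(y,0,y),(y,0,x)\},
\]
we have $\mathcal W(\mathfrak p)=\{yzyyx,\ yyzyx\}$. The relation is
\[
2\zeta(1,1,1,2)+\zeta(2,1,2)+\zeta(1,2,2)=\zeta^\star(3,2)+\zeta^\star(2,3).
\]
\end{ex}

\begin{rem}
We have not determined which of the relations in Corollary \ref{profile} lie in the subspace characterized by Kimura \cite{Kim}.
\end{rem}

\subsection{Duality for spectral minors}
The following consequence of Theorem \ref{main2} has no restriction on the rank of $A+B$.

\begin{cor}
For every spectral minor $M$ of a rigid triple and every $\Phi\in\DMR(K)$, we have $M(\Phi)=M(\Phi^\dagger)$.
\end{cor}

\begin{proof}
The matrix $S_1^{-1}\Phi^\dagger(tA,tB)S_0$ is the inverse of $S_0^{-1}\Phi(tB,tA)S_1$, and $\det\Phi(tB,tA)=1$. By Jacobi's formula for complementary minors, $M(\Phi^\dagger)$ is a constant multiple of a spectral minor of $\Phi$ for the rigid triple $(B,A,C)$, the empty minor being $1$. By Theorem \ref{main2}, both $M(\Phi)$ and $M(\Phi^\dagger)$ depend only on $\xi=\zeta_\Phi(2)$ and the values $\zeta_\Phi(n)$ for odd $n$.

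Apply to $\Phi_\xi$ the operators $\exp(s_{\psi_n})$ with $\psi_n=-\zeta_\Phi(n)\sigma_n$, for $n=3,5,\dots$. The result $\Psi\in\DMR(K)$ has the same values at $2$ and at the odd integers as $\Phi$. By Lemma \ref{flow} with $\mathfrak a=0$, it satisfies $\Psi=\Psi^\dagger$. Hence
\[
M(\Phi)=M(\Psi)=M(\Psi^\dagger)=M(\Phi^\dagger).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012), 415--463.

\bibitem{DR} M.~Dettweiler and S.~Reiter, \emph{An algorithm of Katz and its application to the inverse Galois problem}, J. Symbolic Comput. \textbf{30} (2000), 761--798.

\bibitem{Dri} V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

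\bibitem{Fur} H.~Furusho, \emph{Double shuffle relation for associators}, Ann. of Math. \textbf{174} (2011), 341--360.

\bibitem{HMO} M.~Hirose, H.~Murahara, and T.~Onozuka, \emph{Integral expressions for Schur multiple zeta values}, arXiv:2209.04858.

\bibitem{IKZ} K.~Ihara, M.~Kaneko, and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{Kaj} J.~Kajikawa, \emph{Duality and double shuffle relations of multiple zeta values}, J. Number Theory \textbf{121} (2006), 1--6.

\bibitem{KY} M.~Kaneko and S.~Yamamoto, \emph{A new integral-series identity of multiple zeta values and regularizations}, arXiv:1605.03117.

\bibitem{Katz} N.~M.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton Univ. Press, 1996.

\bibitem{KM} H.~Kawamura and T.~Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.

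\bibitem{KT} N.~Kawasaki and T.~Tanaka, \emph{On the duality and the derivation relations for multiple zeta values}, arXiv:1703.03956.

\bibitem{Kim} A.~Kimura, \emph{Intersection of duality and derivation relations for multiple zeta values}, arXiv:2208.08556.

\bibitem{Li13} Z.~Li, \emph{Regularized double shuffle and Ohno--Zagier relations of multiple zeta values}, J. Number Theory \textbf{133} (2013), 596--610.

\bibitem{Li17} Z.~Li, \emph{Derivation relations and duality for the sum of multiple zeta values}, arXiv:1704.06800.

\bibitem{NO} M.~Nakasuji and Y.~Ohno, \emph{Duality formula and its generalization for Schur multiple zeta functions}, arXiv:2109.14362.

\bibitem{NPY} M.~Nakasuji, O.~Phuksuwan, and Y.~Yamasaki, \emph{On Schur multiple zeta functions: A combinatoric generalization of multiple zeta functions}, Adv. Math. \textbf{333} (2018), 570--619.

\bibitem{Osh} T.~Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs \textbf{28}, Math. Soc. Japan, 2012.

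\bibitem{Rac} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES \textbf{95} (2002), 185--231.

\bibitem{Ren} M.~Ren, \emph{Double shuffle relations and double antipodes}, arXiv:2607.28163.

\end{thebibliography}

\end{document}
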